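\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A superquadratic lower bound for colouring grounded segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that grounded segment graphs, and therefore outerstring graphs, have no quadratic $\chi$-bounding function. For every positive integer $t$ we construct a grounded segment graph with clique number $2^t$ and chromatic number $5^t$. So every $\chi$-bounding function for these classes is $\Omega(\omega^{\log_2 5})$, where $\log_2 5>2.32$.
\end{abstract}

\section{Introduction}

A curve in the plane is \emph{grounded} if one of its endpoints is on the $x$-axis and the rest of it lies above the axis. An \emph{outerstring graph} is an intersection graph of grounded curves. It is an \emph{outer-$1$-string graph} if the curves can be chosen so that any two meet at most once, and a \emph{grounded segment graph} if they can be chosen straight. All three classes contain the circle graphs. A function $f$ is a \emph{$\chi$-bounding function} for a class if every member with clique number at most $\omega$ has chromatic number at most $f(\omega)$.

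For circle graphs the order of the best such function is known. Following work of Gy\'arf\'as~\cite{gyarfas} and of Davies and McCarty~\cite{daviesmccarty}, Davies~\cite{davies} proved an upper bound of $O(\omega\log\omega)$, which matches a construction of Kostochka~\cite{kostochka}. Much less is known for the three larger classes. They were shown to be $\chi$-bounded, in increasing order of generality, by Suk~\cite{suk}, by Laso\'n, Micek, Pawlik and Walczak~\cite{lason}, and by Rok and Walczak~\cite{rokwalczak}. Davies, Krawczyk, McCarty and Walczak~\cite{dkmw} conjectured that grounded segment graphs have a polynomial $\chi$-bounding function.

The lower bounds recorded in the survey part of~\cite{dkmw}, which are the best that we have found in the literature, come from two special cases. For grounded segment graphs and outer-$1$-string graphs the bound is the $\Omega(\omega\log\omega)$ inherited from circle graphs. For outerstring graphs it is $\binom{\omega+1}{2}$, obtained by Krawczyk and Walczak~\cite{krawczykwalczak} with curves that may cross many times. We go beyond both, using only straight segments.

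\begin{theorem}\label{main}
For every positive integer $t$ there is a grounded segment graph with clique number $2^t$ and chromatic number $5^t$.
\end{theorem}

Rounding $\omega$ down to a power of $2$ shows that every $\chi$-bounding function $f$ for any of the three classes satisfies
\[
f(\omega)> \tfrac15\,\omega^{\log_2 5}.
\]
Thus the $O(\omega\log\omega)$ bound of~\cite{davies} does not extend from chords to grounded segments, and neither does the earlier quadratic bound of~\cite{daviesmccarty}. We do not settle the conjecture of~\cite{dkmw} or its analogue for outerstring graphs. Theorem~\ref{main} shows that a polynomial confirming either one must have degree at least $3$.

The colours are needed for the simple reason that stable sets are small.

\begin{theorem}\label{stable}
For every positive integer $t$ and every $\varepsilon>0$ there is a $5^t$-colourable grounded segment graph $G$ with clique number $2^t$ in which every stable set has at most $(1+\varepsilon)5^{-t}|V(G)|$ vertices.
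\end{theorem}

Nearly all of the work is in the case $t=1$, where we find triangle-free grounded segment graphs whose fractional chromatic number tends to $5$. We then take lexicographic powers. This amplification is standard; see Chudnovsky, Penev, Scott and Trotignon~\cite{cpst} and Bonamy and Pilipczuk~\cite{bonamypilipczuk}. Ageev~\cite{ageev} found a triangle-free circle graph with chromatic number $5$, but this does not suffice, since the chromatic number of the powers of a graph grows at the rate of its fractional chromatic number.

Section~2 contains the geometric tools. The triangle-free graphs are constructed in Section~3, and their stable sets are bounded in Section~4. Both theorems are then proved in Section~5.

\section{Preliminaries}

It is easier to draw our graphs with rays than with segments. For real numbers $a,m,c$, let
\[
R(a,m,c)=\{(x,mx+c): x\ge a\}.
\]
We call this the \emph{ray} with \emph{slope} $m$ and \emph{apex} $(a,ma+c)$, so all of our rays point to the right. A \emph{ray system} is a finite collection of rays with distinct slopes in which no ray contains the apex of another. A graph is \emph{representable} if it is the intersection graph of a ray system.

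Let $R(a,m,c)$ and $R(a',m',c')$ be two rays of a ray system. They have different heights at $x=\max\{a,a'\}$, and they intersect exactly when the one that is lower there has the larger slope. These conditions are strict inequalities. Hence a sufficiently small change to the parameters of a ray system gives a ray system with the same intersection graph.

The following passage from rays to segments is known; see Cardinal, Felsner, Miltzow, Tompkins and Vogtenhuber~\cite{cardinal}.

\begin{lemma}\label{projective}
Every representable graph is a grounded segment graph.
\end{lemma}

\begin{proof}
Translate the ray system into the half-plane $x>0$. The map $(x,y)\mapsto (y/x,1/x)$ is injective there, and it sends $R(a,m,c)$ to $\{(m+ch,h):0<h\le 1/a\}$. Adding the point $(m,0)$ turns this set into a grounded segment. Since the slopes are distinct, the added points create no intersections.
\end{proof}

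Far to the right, the rays of a ray system are ordered from bottom to top by slope. This gives exact control over the neighbours of a ray that starts there.

\begin{lemma}\label{insert}
Let $\mathcal R$ be a ray system, and let $m^-<s<m^+$ be real numbers, none of which is the slope of a ray of $\mathcal R$. Then $\mathcal R$ can be extended to a ray system in each of the following two ways.
\begin{enumerate}
\item[(i)] We can add a ray $R^+$ of slope $m^+$ that meets exactly those rays of $\mathcal R$ with slopes in $(s,m^+)$.
\item[(ii)] We can add such a ray $R^+$ together with a ray $R^-$ of slope $m^-$, so that $R^-$ meets $R^+$ and meets exactly those rays of $\mathcal R$ with slopes in $(m^-,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_0$ so large that every apex lies to the left of the line $x=x_0$, and the heights of the rays on this line increase with their slopes. The line contains a non-empty open interval $Y$ that lies above every ray of slope less than $s$ and below every ray of slope greater than $s$.

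Consider a new ray with apex in $Y$ and slope $m\in\{m^-,m^+\}$. It meets a ray of $\mathcal R$ of slope $q<s$ exactly when $q>m$, and one of slope $q>s$ exactly when $q<m$. This proves (i). For (ii), choose both apexes in $Y$, with that of $R^-$ above that of $R^+$. Then $R^-$ and $R^+$ intersect because $m^-<m^+$.
\end{proof}

To \emph{substitute} a graph $H$ for a vertex $v$ of a graph $G$ is to replace $v$ by a copy of $H$, with every vertex of the copy adjacent to every former neighbour of $v$.

\begin{lemma}\label{substitution}
Substituting a representable graph for a vertex of a representable graph gives a representable graph.
\end{lemma}

\begin{proof}
Take ray systems for $G$ and $H$, and let $R(a,m,c)$ be the ray of $v\in V(G)$. For $\eta>0$, apply the invertible affine map
\[
(x,y)\longmapsto \bigl(a+\eta x,\ m(a+\eta x)+c+\eta^2y\bigr)
\]
to the ray system of $H$. It sends $R(a',m',c')$ to
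\[
R\bigl(a+\eta a',\ m+\eta m',\ c-\eta m'a+\eta^2c'\bigr),
\]
so the image is again a ray system for $H$. As $\eta$ tends to $0$, the parameters of each of its rays tend to $(a,m,c)$. For small enough $\eta$, these rays therefore form a ray system together with the rays of $G-v$, and each meets the same rays of $G-v$ as $R(a,m,c)$ does.
\end{proof}

A \emph{weighting} of a graph $G$ is a function $w$ from $V(G)$ to the positive integers. We write $w(S)$ for the total weight of a set $S$, and $\alpha(G,w)$ for the largest weight of a stable set. Let
\[
\rho(G,w)=\frac{w(V(G))}{\alpha(G,w)}.
\]
The \emph{lexicographic product} $G[H]$ is obtained by substituting $H$ for every vertex of $G$. Its vertex set is $V(G)\times V(H)$. We finish this section with some standard facts about it.

\begin{lemma}\label{product}
Let $w$ and $w'$ be weightings of graphs $G$ and $H$, and define a weighting of $G[H]$ by $w''(u,v)=w(u)w'(v)$. Then
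\[
\omega(G[H])=\omega(G)\omega(H),\qquad \chi(G[H])\le\chi(G)\chi(H),\qquad \rho(G[H],w'')\ge\rho(G,w)\rho(H,w').
\]
\end{lemma}

\begin{proof}
A set of vertices of $G[H]$ is a clique exactly when its projection to $G$ is a clique and it meets each copy of $H$ in a clique. This gives the first statement. For the second, colour $(u,v)$ with the pair of colours that $u$ and $v$ receive in optimal colourings of $G$ and $H$.

A stable set of $G[H]$ projects to a stable set $S$ of $G$ and meets each copy of $H$ in a stable set. So its weight is at most $\sum_{u\in S}w(u)\alpha(H,w')\le\alpha(G,w)\alpha(H,w')$. The total weight of $G[H]$ is $w(V(G))\,w'(V(H))$, and the third statement follows.
\end{proof}

\section{Construction}

Fix a positive integer $D$ and let $n=2^D$. For $0\le d\le D$, the \emph{dyadic intervals} of \emph{depth} $d$ are the intervals $[j2^{D-d},(j+1)2^{D-d}]$ with $j\in\{0,\dots,2^d-1\}$. We write $\ell(J)$ and $r(J)$ for the left and right endpoints of a dyadic interval $J$, and $|J|$ for its length. Each dyadic interval of depth less than $D$ splits into two \emph{halves}, which are dyadic intervals of the next depth. For $i\in\{0,\dots,n-1\}$, let $J_d(i)$ be the dyadic interval of depth $d$ that contains $[i,i+1]$. We call
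\[
J_0(i)\supset J_1(i)\supset\dots\supset J_D(i)
\]
the \emph{branch} of $i$.

The vertices of the graph $G_D$ are the dyadic intervals, together with two \emph{probes} $a_{i,d}$ and $b_{i,d}$ for each $i\in\{0,\dots,n-1\}$ and $d\in\{1,\dots,D\}$. Its edges are the following:
\begin{itemize}
\item two dyadic intervals are adjacent if the right endpoint of one is the left endpoint of the other,
\item $a_{i,d}$ is adjacent to $J_d(i),\dots,J_D(i)$,
\item $b_{i,d}$ is adjacent to $J_0(i),\dots,J_{d-1}(i)$, and
\item $a_{i,d}$ is adjacent to $b_{i,d}$.
\end{itemize}
So whenever a branch is cut into two parts, each part has its own probe and the two probes are adjacent.

The idea is that the intervals need three colours, and that these colours recur along most branches. A colour that appears on both sides of a cut is unavailable to both of its probes, so two more colours are needed. Sharing the branch between the two probes is what avoids a triangle.

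The intervals induce a subgraph of the shift graph of Erd\H{o}s and Hajnal. Collecting colours along the branches of a tree is an idea familiar from the constructions in~\cite{pawlik,krawczykwalczak}, and we borrow the word ``probe'' from~\cite{pawlik}.

\begin{lemma}\label{basic}
The graph $G_D$ has clique number $2$ and is $5$-colourable.
\end{lemma}

\begin{proof}
Adjacent intervals have disjoint interiors. Among three intervals with disjoint interiors, the leftmost and the rightmost are non-adjacent. So no triangle consists of intervals.

Every branch is a stable set. The neighbours of $a_{i,d}$ are some intervals of one branch and the probe $b_{i,d}$, which is adjacent to none of these intervals. The same holds with $a_{i,d}$ and $b_{i,d}$ exchanged. So no triangle contains a probe. Since $G_D$ has an edge, its clique number is $2$.

Colour each interval $J$ with the residue of $\ell(J)$ modulo $3$. If $r(J)=\ell(K)$, then $\ell(K)-\ell(J)$ is a power of $2$, so $J$ and $K$ receive different colours. Use a fourth colour for all the probes $a_{i,d}$ and a fifth for all the probes $b_{i,d}$.
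\end{proof}

\begin{lemma}\label{representable}
The graph $G_D$ is representable.
\end{lemma}

\begin{proof}
We add the rays in stages $i=0,1,\dots,n-1$. In stage $i$ we first add the intervals with left endpoint $i$, from longest to shortest. We then add the pairs $a_{i,d},b_{i,d}$ for $d=1,\dots,D$ in turn. The slopes are
\[
m(J)=r(J)+\frac{|J|}{4n},\qquad m(a_{i,d})=i+\frac12+\frac{d}{2D+2},\qquad m(b_{i,d})=n+1+\frac{1}{iD+d+1}.
\]
They are distinct, none is an integer, and they have the following properties.
\begin{enumerate}
\item[(a)] We have $r(J)<m(J)\le r(J)+\frac14$, and $m(J)<m(K)$ whenever $J\subsetneq K$.
\item[(b)] We have $i+\frac12<m(a_{i,d})<i+1$, and the slopes of the $a$-probes increase in the order in which they are added.
\item[(c)] We have $m(b_{i,d})>n+1$, and the slopes of the $b$-probes decrease in the order in which they are added.
\end{enumerate}
We show that each step can be carried out so that the rays present form a ray system for the corresponding induced subgraph of $G_D$.

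Suppose first that we are adding an interval $J$ in stage $i=\ell(J)$. Its neighbours among the vertices already present are exactly the intervals with right endpoint $i$. Apply Lemma~\ref{insert}(i) with $s=i$ and $m^+=m(J)$. We must check that these intervals are exactly the vertices present with slopes in $(i,m(J))$.

The probes present come from earlier stages, so by (b) and (c) their slopes are less than $i$ or greater than $n+1$. None of these slopes is in $(i,m(J))$. Now let $K$ be an interval that is present, so that $\ell(K)\le i$.
\begin{itemize}
\item If $r(K)<i$, then $m(K)<i$.
\item If $r(K)=i$, then $i<m(K)<i+1<m(J)$.
\item If $r(K)>i$, then $K$ and $J$ both belong to the branch of $i$, so one contains the other. If $K\subsetneq J$, then $\ell(K)=i$ and $K$ would be added after $J$. Hence $J\subsetneq K$, and $m(K)>m(J)$.
\end{itemize}
So the new ray has the correct neighbours.

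Suppose next that we are adding the pair $a_{i,d},b_{i,d}$. Let $m^-=m(a_{i,d})$ and $m^+=m(b_{i,d})$. By (b) and (c), no probe present has its slope in $(m^-,m^+)$. The intervals present are those $K$ with $\ell(K)\le i$. By (a), such an interval has its slope in $(m^-,m^+)$ exactly when $r(K)\ge i+1$, that is, when it belongs to the branch of $i$. So the slopes present in $(m^-,m^+)$ are precisely
\[
m(J_D(i))<\dots<m(J_1(i))<m(J_0(i)).
\]
Apply Lemma~\ref{insert}(ii) with $s$ strictly between $m(J_d(i))$ and $m(J_{d-1}(i))$. The two new rays meet each other. Among the old rays, that of $a_{i,d}$ meets exactly those of $J_d(i),\dots,J_D(i)$, and that of $b_{i,d}$ meets exactly those of $J_0(i),\dots,J_{d-1}(i)$, as required.
\end{proof}

\section{Extremal results}

Let $w_D$ be the weighting of $G_D$ that gives weight $3|J|$ to each interval $J$ and weight $1$ to each probe. Weights that balance the different scales of a construction also appear in the lower bounds for circle graphs~\cite{kostochka,davies} and in Walczak's work on triangle-free segment graphs~\cite{walczak}. The intervals of each depth have total weight $3n$ and there are $2nD$ probes, so
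\begin{equation}\label{total}
w_D(V(G_D))=n(5D+3).
\end{equation}
Our aim is to show that a stable set has at most about a fifth of this weight. The first step is a potential function. It expresses the fact that a stable set can contain only about one in three of the intervals along any long stretch of a random branch.

\begin{lemma}\label{potential}
Let $S$ be a stable set of $G_D$. There is a function $\phi$ from the dyadic intervals to $\{0,2,6\}$ such that $\phi(J)=6$ for every interval $J\in S$, and
\[
3\cdot\mathbf 1_{J\in S}-1\ \le\ \phi(J)-\frac{\phi(J')+\phi(J'')}{2}
\]
for every dyadic interval $J$ with halves $J'$ and $J''$.
\end{lemma}

\begin{proof}
For $p\in\{0,\dots,n\}$, let $\sigma(p)=1$ if $p$ is the left endpoint of an interval of $S$, and let $\sigma(p)=0$ otherwise. Let $\delta(J)=\sigma(\ell(J))-\sigma(r(J))$. Then $\delta(J)\in\{-1,0,1\}$ and $\delta(J)=\delta(J')+\delta(J'')$. Since $S$ is stable, $\delta(J)=1$ for every interval $J\in S$. Define $\phi(J)$ to be $0$, $2$ or $6$ according as $\delta(J)$ is $-1$, $0$ or $1$.

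Up to exchanging the two halves, there are four possibilities.
\[
\begin{array}{c|c|c}
\delta(J)&(\delta(J'),\delta(J''))&\phi(J)-\frac12\bigl(\phi(J')+\phi(J'')\bigr)\\[2pt]\hline
1&(1,0)&2\\
0&(0,0)&0\\
0&(1,-1)&-1\\
-1&(0,-1)&-1
\end{array}
\]
The last column is always at least $-1$, and it equals $2$ when $J\in S$.
\end{proof}

We use Doob's $L^2$ maximal inequality (see~\cite{williams}), which states that every square-integrable martingale $M_0,\dots,M_D$ satisfies $\mathbb E\bigl[\max_d M_d^2\bigr]\le 4\,\mathbb E\bigl[M_D^2\bigr]$.

\begin{lemma}\label{extremal}
Every stable set $S$ of $G_D$ satisfies $w_D(S)\le n\bigl(D+12\sqrt D+3\bigr)$.
\end{lemma}

\begin{proof}
Choose $i\in\{0,\dots,n-1\}$ uniformly at random, and write $J_d=J_d(i)$. Let $X$ be the number of intervals among $J_0,\dots,J_D$ that belong to $S$. Let $Y$ be the number of probes among $a_{i,1},b_{i,1},\dots,a_{i,D},b_{i,D}$ that belong to $S$. A dyadic interval $J$ lies on the branch of $i$ with probability $|J|/n$, so
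\begin{equation}\label{expectation}
w_D(S)=n\,\mathbb E[3X+Y].
\end{equation}

Let $\phi$ be as in Lemma~\ref{potential}, and let $\bar\phi(J)$ be the average of $\phi$ over the two halves of $J$. Set $M_0=0$ and
\[
M_{d+1}=M_d+\phi(J_{d+1})-\bar\phi(J_d)\qquad\text{for }0\le d<D.
\]
Given $J_0,\dots,J_d$, the interval $J_{d+1}$ is equally likely to be either half of $J_d$. So $M_0,\dots,M_D$ is a martingale, and its increments have absolute value at most $3$. Martingale increments are orthogonal, so $\mathbb E[M_D^2]\le 9D$. Let $M^*=\max_d|M_d|$. By the Cauchy--Schwarz inequality and Doob's inequality,
\begin{equation}\label{doob}
\mathbb E[M^*]\le 6\sqrt D.
\end{equation}

We claim that for every value of $i$,
\begin{equation}\label{pointwise}
3X+Y\le D+3+2M^*.
\end{equation}
For each $d$, at most one of the adjacent probes $a_{i,d}$ and $b_{i,d}$ belongs to $S$. So $Y\le D$, which proves \eqref{pointwise} when $X=0$.

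Suppose that $X>0$. Let $p$ and $q$ be the smallest and largest indices $d$ with $J_d\in S$. If $p<d\le q$, then $a_{i,d}$ is adjacent to $J_q$ and $b_{i,d}$ is adjacent to $J_p$, so neither belongs to $S$. Hence
\[
Y\le D-(q-p).
\]
On the other hand, Lemma~\ref{potential} gives
\begin{align*}
3(X-1)-(q-p)&=\sum_{d=p}^{q-1}\bigl(3\cdot\mathbf 1_{J_d\in S}-1\bigr)\\
&\le\sum_{d=p}^{q-1}\bigl(\phi(J_d)-\bar\phi(J_d)\bigr)\\
&=\phi(J_p)-\phi(J_q)+M_q-M_p\\
&\le 2M^*,
\end{align*}
where the last step uses $\phi(J_p)=\phi(J_q)=6$. Adding the two bounds proves \eqref{pointwise}. The lemma now follows from \eqref{expectation}, \eqref{doob} and \eqref{pointwise}.
\end{proof}

\section{Main result}

It remains to take powers and then remove the weights.

\begin{proof}[Proof of Theorem~\ref{stable}]
By \eqref{total} and Lemma~\ref{extremal},
\[
\rho(G_D,w_D)\ge\frac{5D+3}{D+12\sqrt D+3},
\]
and the right-hand side tends to $5$ as $D$ tends to infinity. So we can choose $D$ with $\rho(G_D,w_D)^t\ge 5^t/(1+\varepsilon)$.

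Let $H_1=G_D$, and let $H_{j+1}=G_D[H_j]$ for $j\ge1$. By Lemmas~\ref{substitution} and~\ref{representable}, the graph $H_t$ is representable. By Lemmas~\ref{product} and~\ref{basic}, it has clique number $2^t$, it is $5^t$-colourable, and it has a weighting $w$ with $\rho(H_t,w)\ge 5^t/(1+\varepsilon)$.

Obtain $G$ from $H_t$ by substituting an edgeless graph on $w(v)$ vertices for each vertex $v$. This changes neither the clique number nor the chromatic number. Edgeless graphs are representable, for instance by the rays $R(1,j,0)$ for $j=1,2,\dots$. So $G$ is a grounded segment graph by Lemmas~\ref{projective} and~\ref{substitution}. Finally, $G$ has $w(V(H_t))$ vertices, and its largest stable set has size
\[
\alpha(H_t,w)=\frac{|V(G)|}{\rho(H_t,w)}\le(1+\varepsilon)5^{-t}|V(G)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{stable} with $\varepsilon=5^{-t}$. The resulting graph $G$ has clique number $2^t$. Since colour classes are stable sets,
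\[
5^t\ge\chi(G)\ge\frac{5^t}{1+5^{-t}}>5^t-1.
\]
Hence $\chi(G)=5^t$.
\end{proof}

The examples can be made small at a slight cost in the exponent. If $D$ is held fixed while $t$ grows, then $H_t$ has $|V(G_D)|^t$ vertices, which is polynomial in its clique number. So for every $c<\log_2 5$ there is a constant $C$ such that, whenever $\omega$ is a power of $2$, some grounded segment graph with at most $\omega^C$ vertices has clique number $\omega$ and chromatic number at least $\omega^c$.

\end{document}
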